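\documentclass[conference,a4paper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Ent}{\operatorname{Ent}}

\begin{document}

\title{For Which $k$ are $k$ Coordinates Most Informative?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A uniformly random string $X^n$ is observed as $Y^n$ through a binary symmetric channel with crossover probability $\alpha$. The Courtade--Kumar inequality, proved in 2026, says that no one-bit function of $X^n$ tells more about $Y^n$ than a single coordinate. We determine how far this extends as $\alpha\to0$: $k$ coordinates are optimal among all $k$-bit functions, in every dimension, precisely up to $k=(1+o(1))\log_2(1/\alpha)\log_2\log_2(1/\alpha)$. We also prove the lexicographic conjecture of Kumar and Courtade for each fixed bias at low noise, uniformly in $n$, and their entropy bound for lexicographic functions at every noise level. Finally, we disprove the conjecture that seven coordinates are always optimal.
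\end{abstract}

\section{Introduction}
Our subject is the following question.
\begin{question}\label{q:main}
Let $X^n$ be uniform on $\{0,1\}^n$, and obtain $Y^n$ by flipping each coordinate independently with probability $\alpha\in(0,1/2)$. For which $k$ does
\begin{equation}\label{eq:kbit}
I(f(X^n);Y^n)\le k(1-H(\alpha))
\end{equation}
hold for every $n$ and every $f:\{0,1\}^n\to\{0,1\}^k$?
\end{question}

Reporting $k$ coordinates attains \eqref{eq:kbit}. Appending a fresh coordinate to a counterexample for $k$ gives one for $k+1$. The answer is therefore described by one number, $k^*(\alpha)$, the largest $k$ for which \eqref{eq:kbit} always holds.

Kumar and Courtade \cite{KC} conjectured that $k^*(\alpha)\ge1$. This was proved in 2026 by Ky and Tran \cite{KT}, Chen et al.\ \cite{Chen}, Mahdavifar and Beirami \cite{MB}, Kramer and Saglam \cite{KS}, and OpenAI \cite{OAI}. Stronger inequalities for a single output bit appear in \cite{KS,OAI,JMW}.

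Much less is known about several bits. The one-bit theorem cannot simply be iterated, because conditioning on an output bit destroys the uniformity of $X^n$. Huleihel and Ordentlich \cite{HO} proved \eqref{eq:kbit} when $n=k+1$. Chandar and Tchamkerten \cite{CT} showed that it fails for large $k$, with explicit examples from perfect codes. Mahdavifar and Beirami \cite{MB} found high-noise counterexamples for every $k\ge8$ and conjectured that none exist for $2\le k\le7$. To our knowledge, $k^*(\alpha)\ge2$ was not known for any $\alpha$.

We show that $k^*(\alpha)\to\infty$ as $\alpha\to0$, and we find its growth rate, including the constant. The same method applies to a single bit of prescribed bias. There, \cite{KC} conjectured that lexicographic functions are optimal. This is false in general \cite{CT,KOW}, but we prove that it holds for each bias once the noise is small enough.

The difficulty in both problems is uniformity in $n$. For fixed $n$, the limit $\alpha\to0$ is governed by edge isoperimetry (cf.\ \cite{KC,OSW}), but this gives no information when $n\gg1/\alpha$. Our main step shows that a counterexample in any dimension produces one, to a slightly modified inequality, in small dimension.

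Section \ref{sec:results} states the results, Section \ref{sec:proofs} proves them, and Section \ref{sec:end} records what remains open.

\section{Results and Implications}\label{sec:results}
Logarithms are to base 2. Throughout, $\Omega_n=\{0,1\}^n$ for $n\ge0$, $e_i$ is the $i$th unit vector, and
\[
\lambda=\log(1/\alpha),\qquad \rho=1-2\alpha,\qquad \phi(x)=-x\log x .
\]

\begin{definition}
For $A\subseteq\Omega_n$, let $\mu(A)=|A|/2^n$ and $u_A(y)=\Pr\{X^n\in A\mid Y^n=y\}$. Set
\[
\Phi_0(A)=\EE\,\phi(u_A(Y^n)),\qquad \Phi_1(A)=\Phi_0(A)+\Phi_0(A^c).
\]
\end{definition}

Thus $H(f(X^n)|Y^n)=\sum_v\Phi_0(f^{-1}(v))$, and $\Phi_1(A)$ is the conditional entropy of the indicator of $A$. The identity $\phi(st)=s\phi(t)+t\phi(s)$ gives
\begin{equation}\label{eq:append}
\frac{\Phi_0(A\times\{0\})}{\mu(A\times\{0\})}=\frac{\Phi_0(A)}{\mu(A)}+H(\alpha).
\end{equation}
In particular, every subcube satisfies $\Phi_0(A)=H(\alpha)\phi(\mu(A))$.

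\subsection{The Number of Bits}
Our main result answers Question \ref{q:main} asymptotically.

\begin{theorem}\label{thm:main}
As $\alpha\to0$,
\[
k^*(\alpha)=(1+o(1))\,\log(1/\alpha)\,\log\log(1/\alpha).
\]
\end{theorem}

The lower bound comes from an inequality for one output value at a time.

\begin{theorem}\label{thm:set}
Fix $\eta\in(0,1)$ and let $\alpha$ be sufficiently small in terms of $\eta$. For every $n$ and every $A\subseteq\Omega_n$ with $\log(1/\mu(A))\le(1-\eta)\lambda\log\lambda$,
\begin{equation}\label{eq:set}
\Phi_0(A)\ge H(\alpha)\,\phi(\mu(A)).
\end{equation}
\end{theorem}

Summing \eqref{eq:set} gives $I(f(X^n);Y^n)\le(1-H(\alpha))H(f(X^n))$ for every $f$ whose output probabilities lie in this range. At $\mu(A)=1/2$, inequality \eqref{eq:set} is a limiting form of the Li--M\'edard problem (see \cite{LM,Yu}), and we claim no novelty at that density.

At the other end of the noise range, the conjecture of \cite{MB} fails.

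\begin{theorem}\label{thm:seven}
There is a function $f:\Omega_{14}\to\Omega_7$ that violates \eqref{eq:kbit} for all $\alpha$ sufficiently close to $1/2$. For such $\alpha$, $k^*(\alpha)\le6$.
\end{theorem}

\subsection{Lexicographic Functions}
As in \cite{KC}, a set is \emph{lex} if it is an initial segment of the lexicographic order, and a Boolean function $b$ is lex if $b^{-1}(0)$ is. For dyadic $p$, write $L_p$ for the lex set of measure $p$. The values $\Phi_0(L_p)$ and $\Phi_1(L_p)$ do not depend on the dimension.

\begin{definition}
We say that \emph{lex is optimal at $(p,\alpha)$} if $\Phi_1(A)\ge\Phi_1(L_p)$ for every $n$ and every $A\subseteq\Omega_n$ of measure $p$.
\end{definition}

Conjecture 2 of \cite{KC} asserted this for all $(p,\alpha)$.

\begin{theorem}\label{thm:lex}
(a) For every dyadic $p\in(0,1)$ there is $\alpha_p>0$ such that lex is optimal at $(p,\alpha)$ whenever $\alpha\le\alpha_p$.

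(b) Fix $\eta\in(0,1)$ and let $\alpha$ be sufficiently small in terms of $\eta$. Lex is optimal at $(2^{-k},\alpha)$ for every integer $1\le k\le(2-\eta)\lambda\log\lambda$, and for no integer $k\ge(2+\eta)\lambda\log\lambda$.
\end{theorem}

Part (b) locates the point at which the AND of $k$ bits stops being the most informative function of its bias. For comparison, fix $p=2^{-k}$ and let $\alpha\to0$. The bias-dependent inequality of \cite{KS} gives $\Phi_1(A)\ge(4p(1-p)+o(1))\alpha\lambda$, whereas the exact minimum is $(2kp+o(1))\alpha\lambda$.

Our last result is Conjecture 3 of \cite{KC}. It was verified there by computer on a grid of values of $\alpha$.

\begin{theorem}\label{thm:conj3}
For every $\alpha$, every lex set satisfies \eqref{eq:set}. Hence $H(b(X^n)|Y^n)\ge H(b(X^n))H(\alpha)$ for every lex $b$.
\end{theorem}

\section{Proofs}\label{sec:proofs}

\subsection{Three Lemmas}
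A \emph{down-set} is a subset of $\Omega_n$ closed under changing ones to zeros. For a nonempty down-set $A$, let $\delta_i\le1/2$ be the fraction of its points with $x_i=1$.

The first lemma reduces the dimension. Induction on a coordinate of small influence, with a Cauchy--Schwarz estimate that exploits a nearly deterministic posterior, is the method of \cite{KS}. Related one-sided inductions are used in \cite{OAI,JMW}. Here we run such an induction against a narrow parabola, which confines the problem to one density.

\begin{lemma}\label{lem:reduce}
The following holds for all $\alpha$ below an absolute constant. Let $w\in\{0,1\}$, $p\in(0,1]$ and $M\ge1$, with $M$ and $\log(1/p)$ at most $\alpha^{-1/10}$. Let
\[
q(x)=\alpha\lambda p\,(c_0+c_1\xi-M\xi^2),\qquad \xi=x/p-1,\qquad |c_0|,|c_1|\le M/8 .
\]
Call $A$ \emph{bad} if $\Phi_w(A)<q(\mu(A))$. If a bad set exists in some dimension, then there is a bad down-set $A\subseteq\Omega_n$ with
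\[
\frac p2<\mu(A)<\frac{3p}2,\qquad 1-2\delta_i\ge\frac1{45M}\ \text{ for all }i,\qquad n\le4050M^2\log\frac2p .
\]
\end{lemma}

\begin{proof}
Take a bad set $A$ in the least possible dimension. Put $\mu=\mu(A)$, $\epsilon=\alpha\lambda M$ and $\gamma=\alpha^{1/4}$. Since $\Phi_w\ge0$ and $q<0$ for $|\xi|\ge1/2$, we have $p/2<\mu<3p/2$. Consequently $\Phi_w(A)<q(\mu)\le\epsilon p/2$.

Fix a coordinate $i$. Let $A_0,A_1\subseteq\Omega_{n-1}$ be the sections of $A$ at $x_i=0,1$, and put $a=u_{A_0}$, $b=u_{A_1}$. As $y_i$ varies, $u_A$ takes the values $a-\alpha(a-b)$ and $b+\alpha(a-b)$. Replacing the sections by $A_0\cup A_1$ and $A_0\cap A_1$ preserves $a+b$ and does not decrease $|a-b|$. By concavity it does not increase $\Phi_w$. This is the one-coordinate compression of \cite{KC}. Repeating it, we may assume that $A$ is a down-set.

Now $a\ge b$, and the sections have measures $\mu\pm\theta$, where $\theta=\mu(1-2\delta_i)$. We have
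\[
\Phi_w(A)=\tfrac12\Phi_w(A_0)+\tfrac12\Phi_w(A_1)+G,\qquad G=\EE\big[g(a,b)+w\,g(1-b,1-a)\big],
\]
where
\[
g(a,b)=\frac12\int_0^{\alpha(a-b)}\log\frac{a-t}{b+t}\,dt\ \ge\ \frac{\alpha(a-b)}2\log\frac{a-\alpha(a-b)}{b+\alpha(a-b)}\ \ge\ 0 .
\]
Neither section is bad, so $G<q(\mu)-\frac12q(\mu+\theta)-\frac12q(\mu-\theta)$. Thus
\begin{equation}\label{eq:budget}
0\le G<\epsilon\theta^2/p,\qquad \EE[\phi(a)+\phi(b)]\le2\Phi_w(A)\le\epsilon p .
\end{equation}
In particular $\theta>0$. Points with $a=b$ are omitted from the expectations below.

Let $m=a$ if $w=0$, and $m=\min(a,1-b)$ if $w=1$. The bound $\log z\ge1-1/z$ for $z\ge1$ gives $g(a,b)\ge\alpha(a-b)^2/(4a)$. On the event $B=\{a\ge1/2,\ b\le\gamma\}$, the last logarithm above is at least $\log(1/(8\gamma))\ge\lambda/5$. Hence \eqref{eq:budget} yields
\begin{equation}\label{eq:two}
\EE\,\frac{(a-b)^2}m\le\frac{4\lambda M\theta^2}p,\qquad
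\EE[(a-b)1_B]\le\frac{10M\theta^2}p .
\end{equation}

We next construct a weight $\ell\ge0$ satisfying
\begin{equation}\label{eq:weight}
\EE[(a-b)\ell]\ge2\theta,\qquad \ell\le3\text{ on }B,\qquad \EE[m\ell^21_{B^c}]\le p\sqrt\alpha .
\end{equation}

For $w=1$, take $\ell=1$. The first two conditions are immediate. Off $B$, either $a<1/2$ and $a\le\phi(a)$, or $b>\gamma$ and $1-b\le\phi(b)/\gamma$. So $\EE[m1_{B^c}]\le\epsilon p/\gamma\le p\sqrt\alpha$.

For $w=0$, let $\ell$ be the average of $\log(1/t)$ over $t\in[b,a]$. Then
\[
(a-b)\ell=\phi(a)-\phi(b)+(a-b)\log e,\qquad \ell\le\min\{\log(e/a),\log(1/b)\}.
\]
This gives the second condition. Since $A$ is bad, $A_0$ is not, and $|q'|\le5\epsilon$ on $[0,3p]$,
\[
\Phi_0(A_0)-\Phi_0(A_1)\ge2\Phi_0(A_0)-2\Phi_0(A)\ge2q(\mu+\theta)-2q(\mu)\ge-10\epsilon\theta .
\]
Therefore $\EE[(a-b)\ell]\ge(2\log e-10\epsilon)\theta\ge2\theta$. For the third condition, put $Z=\log(1/(\alpha p))$. If $a<1/2$, then separating the cases $a\ge\alpha p$ and $a<\alpha p$ gives
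\[
a\ell^2\le9a\log^2a\le9Z\phi(a)+9\alpha pZ^2 .
\]
If $a\ge1/2$ and $b>\gamma$, then $a\ell^2\le3\log(1/b)\le3\phi(b)/\gamma$. By \eqref{eq:budget} and the bounds on $M$ and $\log(1/p)$,
\[
\EE[a\ell^21_{B^c}]\le p\,(9Z\epsilon+9\alpha Z^2+3\epsilon/\gamma)\le p\sqrt\alpha .
\]
This establishes \eqref{eq:weight}.

By Cauchy--Schwarz, \eqref{eq:two} and \eqref{eq:weight},
\[
\EE[(a-b)\ell1_{B^c}]\le\theta\,(4\lambda M\sqrt\alpha)^{1/2}\le\theta .
\]
It follows that $\EE[(a-b)1_B]\ge\theta/3$. Now \eqref{eq:two} gives $\theta\ge p/(30M)$, so $1-2\delta_i=\theta/\mu\ge1/(45M)$. Finally, subadditivity of entropy and Pinsker's inequality give
\[
\log(2/p)\ge n-\log|A|\ge\sum_i(1-H(\delta_i))\ge\frac12\sum_i(1-2\delta_i)^2,
\]
which bounds $n$.
\end{proof}

In small dimension, only single bit flips matter. For any vertex $x$, let $d(x)$ be the number of its neighbors on the other side of the partition $(A,A^c)$. The edge boundary has size $|\partial A|=\sum_{x\in A}d(x)=\sum_{y\notin A}d(y)$.

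\begin{lemma}\label{lem:expand}
If $n\alpha\le1/4$, then, with absolute implied constants,
\begin{align*}
2^n\Phi_0(A)&=\alpha\sum_{y\notin A}d(y)\log\frac e{\alpha d(y)}+O(|A|n^2\alpha^2\lambda),\\
2^n\Phi_0(A^c)&=\alpha\sum_{x\in A}d(x)\log\frac e{\alpha d(x)}+O(|A|n^2\alpha^2\lambda).
\end{align*}
\end{lemma}

\begin{proof}
Compare the law of $X^n\oplus Y^n$ with the law that puts mass $\alpha$ on each $e_i$ and mass $1-n\alpha$ on $0$. Let $\nu(z)$ be their absolute difference at $z$. It is at most $n^2\alpha^2$ at weight $0$, at most $n\alpha^2$ at weight $1$, and at most $\alpha^j$ at weight $j\ge2$. Thus $\sum_z\nu(z)\le3n^2\alpha^2<1/e$ and $\sum_z\phi(\nu(z))=O(n^2\alpha^2\lambda)$.

Under the second law, the posterior $\tilde u$ equals $1-\alpha d$ on $A$ and $\alpha d$ off $A$. The function $\phi$ is subadditive, increases on $[0,1/e]$, and satisfies $|\phi(s)-\phi(t)|\le\phi(|s-t|)$ when $|s-t|\le1/2$ \cite[Sec.~17.3]{Cover}. Hence
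\[
\sum_y|\phi(u_A(y))-\phi(\tilde u(y))|\le\sum_y\sum_{x\in A}\phi(\nu(x\oplus y))=O(|A|n^2\alpha^2\lambda).
\]
The same bound holds for $1-u_A$ and $1-\tilde u$. To finish, use $\phi(1-\alpha d)=\alpha d\log e+O(\alpha^2d^2)$, the two expressions for $|\partial A|$, and $\sum_xd(x)^2\le2n^2|A|$.
\end{proof}

For nonempty $A$, write $\EE_A$ for the average over $x\in A$, and define
\[
\kappa=\log\frac1{\mu(A)},\qquad \Delta=\EE_Ad-\kappa,\qquad \Gamma=\frac1{|A|}\sum_{y\notin A}d(y)\log d(y).
\]
Both $\Delta$ and $\Gamma$ vanish on subcubes. By Lemma \ref{lem:expand}, a set pays about $\lambda\Delta$ for its excess boundary, and saves $\Gamma$ when boundary edges share an outer endpoint. The next lemma compares the two, and it is the source of the constant in Theorem \ref{thm:main}. Its proof reveals coordinates in random order, a device familiar from \cite{Rad}.

\begin{lemma}\label{lem:comb}
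Let $A\subseteq\Omega_n$ be a nonempty down-set.
\begin{enumerate}
\item[(i)] $\Delta\ge2\delta_i(1-2\delta_i)$ for every $i$, and $\EE_A|d-\kappa|\le3\Delta$.
\item[(ii)] If $K$ is an integer with $\kappa\le K$ and $n\le K^6$, then $\Gamma\le(1+o(1))\dfrac K{\log K}\,\Delta$ as $K\to\infty$, uniformly in $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix an ordering of the coordinates. An \emph{$i$-block} is a class of points of $A$ that agree on all coordinates before $i$. Let $N$ be an $i$-block, and let $\delta=\delta(N)$ be the fraction of its points with $x_i=1$. The lower $i$-neighbors of these points form another fraction $\delta$ of $N$. The remaining fraction $1-2\delta$ consists of the points with $x\oplus e_i\notin A$.

For $x\in N$, let $P_i(x)=\delta$ if $x_i=1$, and $P_i(x)=1-\delta$ otherwise. Since $\prod_iP_i(x)=1/|A|$,
\[
d(x)-\kappa=\sum_i\big(1_{\{x\oplus e_i\notin A\}}-1-\log P_i(x)\big).
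\]
The average of the $i$th summand over $N$ is $c(\delta)=H(\delta)-2\delta$. Therefore
\begin{equation}\label{eq:blocks}
|A|\Delta=\sum_i\ \sum_{i\text{-blocks }N}|N|\,c(\delta(N)).
\end{equation}
From $H(\delta)\ge4\delta(1-\delta)$ and $H(\delta)\ge\phi(\delta)$ we get
\begin{equation}\label{eq:c}
c(\delta)\ge2\delta(1-2\delta),\qquad c(\delta)\ge\delta\,(\log(1/\delta)-2).
\end{equation}
Placing $i$ first proves the first claim. The $i$th summand is negative only on the lower neighbors, so its negative part has average $\delta\log(2-2\delta)\le2\delta(1-2\delta)\le c(\delta)$ over $N$. Its absolute value thus has average at most $3c(\delta)$, which proves the second claim.

(ii) We may assume $n\ge1$. Put $D=\lceil\log n\rceil$, $t=\log K$ and $\delta_*=t^4/K$.

For each $y\notin A$ with $d(y)\ge1$, arrange the directions $i$ with $y\oplus e_i\in A$ in a cycle. All of them have $y_i=1$. \emph{Mark} the triple $(y,i,j)$ if $j$ is one of the $\lceil\log d(y)\rceil$ directions following $i$ in this cycle. Since $\lceil\log d(y)\rceil\le d(y)-1$, we have $j\ne i$. There are at least $|A|\Gamma$ marked triples. At most $D$ of them share a given $(y,i)$, and at most $D$ share a given $(y,j)$.

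For each $x\in A$ with $d(x)>K$, choose $d(x)-K$ directions $j$ with $x\oplus e_j\notin A$, and unmark all triples $(x\oplus e_j,i,j)$. By (i), this removes at most $3D|A|\Delta$ triples. For $x\in A$ with $x_i=1$, let $r(x,i)$ count the directions $j$ for which $(x\oplus e_j,i,j)$ is still marked. Then
\begin{equation}\label{eq:r}
r(x,i)\le K,\qquad \sum_{x,i}r(x,i)\ge|A|(\Gamma-3D\Delta).
\end{equation}

Now order the coordinates uniformly at random, and let $r^+(x,i)$ count only those $j$ that come after $i$. It is uniform on $\{0,\dots,r\}$, where $r=r(x,i)$. If $r\le K/2$, then $\min(K,tr^+)\ge2r^+$. If $r>K/2$, then $\Pr\{tr^+<K\}\le2/t+2/K\le4/t$. In both cases,
\begin{equation}\label{eq:unif}
\EE\min(K,tr^+)\ge(1-4/t)\,r .
\end{equation}

Fix the order and an $i$-block $N$. Let $S$ be the sum of $\min(K,tr^+(x,i))$ over the points $x\in N$ with $x_i=1$. If $\delta(N)\le\delta_*$, then by \eqref{eq:c},
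\[
S\le K\delta|N|\le\frac K{\log(1/\delta_*)-2}\,|N|c(\delta).
\]
Suppose instead that $\delta(N)>\delta_*$. If $r^+(x,i)$ counts the triple $(y,i,j)$, then $y\oplus e_i\in A$ differs from $x$ only in coordinates $i$ and $j$. It is therefore one of the $(1-2\delta)|N|$ points of $N$ whose $i$-neighbor lies outside $A$. Each such point arises from at most $D$ triples, so
\[
S\le tD(1-2\delta)|N|\le\frac{tD}{2\delta_*}\,|N|c(\delta).
\]
The first coefficient is $(1+o(1))K/\log K$, and the second is $O(K/\log^2K)$. Sum over blocks using \eqref{eq:blocks}, and average over the order using \eqref{eq:unif}. This gives $\sum r(x,i)\le(1+o(1))|A|\Delta K/\log K$. Since $D=O(\log K)$, the claim follows from \eqref{eq:r}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:set} and the First Half of Theorem \ref{thm:lex}(b)}
We treat the two statements together, with $w=0$ and $w=1$ respectively. Let $p=2^{-k}$, where $0\le k\le(1+w-\eta)\lambda\log\lambda$. Here $k$ is real if $w=0$ and a positive integer if $w=1$. Define
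\[
\psi(s)=(1+w)\,s\log(e/\alpha)-w\,s\log s,\qquad F(x)=\alpha x\,\psi(\log(1/x)).
\]
We apply Lemma \ref{lem:reduce} with $M=\lambda^2$.

For $w=0$, take
\[
q(x)=H(\alpha)\,p\,[k+(k-\log e)\xi]-\alpha\lambda pM\xi^2 .
\]
Since $(1+\xi)\ln(1+\xi)\le\xi+\xi^2$ and $H(\alpha)\le\alpha\log(e/\alpha)$, we have $q\le H(\alpha)\phi\le F$ on $(0,1]$.

For $w=1$, take
\[
q(x)=\Phi_1(L_p)+F'(p)(x-p)-\alpha\lambda pM\xi^2 .
\]
Lemma \ref{lem:expand}, applied to one point of $\Omega_k$, gives $\Phi_1(L_p)=F(p)+O(p\alpha^2\lambda^4)$. On $[p/2,3p/2]$ we have $\log(1/x)\ge\log(4/3)$, and differentiation gives $F'=O(\alpha\lambda k)$ and $F''=O(\alpha\lambda/p)$. Hence $q\le F+O(p\alpha^2\lambda^4)$ on this interval.

In both cases $c_0$ and $c_1$ are $O(k+1)$, so they are admissible for small $\alpha$. Also, $q(p)$ is the asserted lower bound. It therefore suffices to show that no bad set exists. Otherwise, let $A$ be the bad down-set from Lemma \ref{lem:reduce}, and write $\mu=\mu(A)$. Then $n\le\lambda^6$ and $\kappa<k+1$.

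The set $A$ is not a single point. For $w=0$, a point has $\Phi_0(A)=H(\alpha)\phi(\mu)\ge q(\mu)$. For $w=1$, a point with $p/2<\mu<3p/2$ has $\mu=p$ and $\Phi_1(A)=q(p)$. Thus $|A|\ge2$, so $\sum_i\delta_i\ge1/2$ and some $\delta_i\ge1/(2n)$. Lemma \ref{lem:comb}(i) gives
\[
\Delta\ge\frac1{45Mn}\ge\lambda^{-9}.
\]

By Lemma \ref{lem:expand},
\[
\Phi_w(A)=\alpha\mu\,\big[\EE_A\psi(d)-\Gamma+O(\alpha\lambda^{13})\big].
\]
When $w=1$, every integer $0\le d\le n$ satisfies $d\log d-\kappa\log\kappa\le|d-\kappa|\log(4n)$. This follows from convexity if $d\ge1$, and from $\kappa\ge1/4$ if $d=0$. For either $w$, Lemma \ref{lem:comb}(i) now gives
\[
\EE_A\psi(d)\ge\psi(\kappa)+\big[(1+w)\lambda-3\log(4n)\big]\Delta .
\]
Lemma \ref{lem:comb}(ii), with $K=\lceil(1+w-\eta)\lambda\log\lambda\rceil+1$, gives $\Gamma\le(1+w-\eta+o(1))\lambda\Delta$. Combining these estimates,
\[
\Phi_w(A)\ge F(\mu)+\alpha\mu\,\big[(\eta-o(1))\lambda^{-8}-O(\alpha\lambda^{13})\big]>q(\mu)
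\]
for small $\alpha$. This contradicts the badness of $A$. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:main}}
For the upper bound we adapt the Hamming code example of \cite{CT} to all lengths. We use the theorem of Kabatyanskii and Panchenko \cite{KP} that $\Omega_n$ can be covered by $(1+o(1))2^n/n$ Hamming balls of radius one as $n\to\infty$.

\begin{lemma}\label{lem:cells}
Fix $c>0$. Let $k=\lceil c\lambda\log\lambda\rceil$ and $r=\lceil\log k+\log\log k\rceil$. As $\alpha\to0$, the cube $\Omega_{k+r}$ can be partitioned into $2^k$ cells $A_v$ of size $2^r$ with
\[
\sum_v\Phi_0(A_v)\le(k+r)H(\alpha)-(1-o(1))\alpha k .
\]
\end{lemma}

\begin{proof}
Let $n=k+r$. Take a covering as above, and assign each word to one center within distance one. List the words center by center, and cut the list into runs of length $2^r$. These runs are the cells. A \emph{piece} is a class of words with the same center and the same cell. Since $2^k=o(2^n/n)$, there are at most $(1+o(1))2^n/n$ pieces.

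By Lemma \ref{lem:expand}, $\sum_v\Phi_0(A_v)$ equals $\alpha2^{-n}\sum_{x,i}W(x,i)+O(n^2\alpha^2\lambda)$. Here $W(x,i)=0$ if $x\oplus e_i$ lies in the cell of $x$. Otherwise $W(x,i)=\log(e/(\alpha d))$, where $d\ge1$ is the number of neighbors of $x\oplus e_i$ in that cell.

Suppose $x=z\oplus e_j$ and $z\oplus e_i$ are distinct words in one piece with center $z$. Both are adjacent to $x\oplus e_i$, so $W(x,i)\le\log(e/\alpha)-1$. A piece of size $s$ supplies at least $s^2-3s$ such pairs $(x,i)$. By Cauchy--Schwarz, there are at least $(1-o(1))n2^n$ of them in total. Every other pair has $W\le\log(e/\alpha)$. Since $\alpha\log(e/\alpha)=H(\alpha)+O(\alpha^2)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\eta\in(0,1)$. In Lemma \ref{lem:cells} we have $rH(\alpha)=(1+o(1))\alpha\lambda\log\lambda$. For $c=1+\eta$, the cell index $f$ is therefore uniform on $2^k$ values and satisfies $H(f(X^n)|Y^n)<kH(\alpha)$. It violates \eqref{eq:kbit}, so $k^*(\alpha)\le(1+\eta)\lambda\log\lambda$ for small $\alpha$.

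For the lower bound, let $k=\lfloor(1-\eta)\lambda\log\lambda\rfloor$ and $K=(1-\eta/2)\lambda\log\lambda$. The tangent to $\phi$ at $2^{-k}$ is
\[
\sigma(x)=2^{-k}\log e+(k-\log e)x .
\]
We claim that every set $A$, of any measure $p$, satisfies
\[
\phi(p)-\Phi_0(A)\le(1-H(\alpha))\,\sigma(p).
\]
For $p\ge2^{-K}$, this follows from Theorem \ref{thm:set} and $\phi\le\sigma$. For $p<2^{-K}$, the left side is at most $K2^{-K}\le2^{-k-1}$, while the right side is at least $2^{-k-1}$. Now sum over the $2^k$ preimages of $f$, including empty ones. The left sides add up to $I(f(X^n);Y^n)$, and the values of $\sigma$ add up to $k$. This is \eqref{eq:kbit}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:seven}}
We use the same high-noise test as \cite{MB}. For fixed $f$, put $m_i(v)=\EE[(-1)^{X_i}\mid f(X^n)=v]$. Given $f(X^n)=v$, the density of $Y^n$ relative to the uniform law is $1+\rho\sum_im_i(v)(-1)^{y_i}+O(\rho^2)$. Hence, as $\rho\to0$,
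\[
\frac{I(f(X^n);Y^n)}{1-H(\alpha)}\longrightarrow Q(f):=\sum_i\EE\,m_i(f(X^n))^2 .
\]
We need a function with 128 values and $Q(f)>7$.

The punctured Nordstrom--Robinson code has length 15, size 256 and minimum distance 5, and is closed under complementation \cite[Ch.~2]{MS}. Exactly 128 of its words therefore end in $0$.

Call a set of three positions a \emph{triple of} $z\in\Omega_{15}$ if flipping them turns $z$ into a codeword. By the minimum distance, the triples of $z$ are pairwise disjoint, and a word within distance 1 of the code has none. Each of the $256\cdot105$ words at distance 2 has at most four, because its triples must avoid the two positions leading to its nearest codeword. Each of the remaining $256\cdot7$ words has at most five. The total number of triples is $256\binom{15}3=256(105\cdot4+7\cdot5)$, so all these bounds are attained.

For $x\in\Omega_{14}$, let $z=(x,0)$. We choose a codeword $f(x)$ ending in $0$ as follows.
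\begin{enumerate}
\item If such a codeword is within distance 2 of $z$, choose it. This covers $128\cdot106$ inputs. In each of the 14 coordinates, exactly $128\cdot14=1792$ of them disagree with $f(x)$.
\item If $z\oplus e_{15}$ is a codeword, then $z\oplus e_{14}$ has four triples, all avoiding $\{14,15\}$. One of them also avoids $\{1,2,3\}$. Choose its codeword, which is at distance 4 from $z$. This covers 128 inputs.
\item For each of the other 2688 inputs, $z$ has either five triples, or four triples that all avoid position 15. Choose the codeword of a triple avoiding $\{1,2,3,15\}$.
\end{enumerate}
Let $s_i=\EE(-1)^{X_i+f(X^{14})_i}$. Then $s_1=s_2=s_3=1-2\cdot1792/2^{14}=25/32$, and
\[
\sum_{i=4}^{14}s_i=11-\frac{2\,(11\cdot1792+4\cdot128+3\cdot2688)}{2^{14}}=\frac{483}{64}.
\]
Two applications of Cauchy--Schwarz give
\[
Q(f)\ge\sum_is_i^2\ge3\Big(\frac{25}{32}\Big)^2+\frac1{11}\Big(\frac{483}{64}\Big)^2=7+\frac{397}{45056}.
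\]
\hfill$\square$

\subsection{Completion of the Proof of Theorem \ref{thm:lex}}
\emph{Part (a).} Counting boundary edges direction by direction shows that $|\partial L_x|/2^n$ equals the Takagi function
\[
\tau(x)=\sum_{j\ge0}2^{-j}\operatorname{dist}(2^jx,\mathbb Z)<1 .
\]
Harper's theorem \cite{Harper} states that $|\partial A|/2^n\ge\tau(\mu(A))$. Equality holds only for images of a lex set under automorphisms of the cube (see \cite{EKL}).

Let $p$ be a multiple of $2^{-k}$. The terms of $\tau$ with $j<k$ are 1-Lipschitz, and all later terms vanish at $p$. If $|x-p|\le2^{-2k-1}$, each term with $k\le j\le2k$ equals $|x-p|$. Hence $\tau(x)\ge\tau(p)$ for such $x$.

Take $w=1$, $M=2^{4k+3}$ and $q(x)=\Phi_1(L_p)-\alpha\lambda pM\xi^2$. By Lemma \ref{lem:expand}, every fixed set satisfies $\Phi_1(A)/(\alpha\lambda)\to2|\partial A|/2^n$ as $\alpha\to0$. In particular $c_0\to2\tau(p)/p<M/8$, so Lemma \ref{lem:reduce} applies.

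Suppose lex fails to be optimal along a sequence $\alpha\to0$. Lemma \ref{lem:reduce} then gives bad sets of bounded dimension, so a single set $A$, of measure $\mu$, is bad along a subsequence. In the limit,
\[
0\le2\tau(\mu)\le2|\partial A|/2^n\le2\tau(p)-M(\mu-p)^2/p .
\]
This forces $|\mu-p|\le\sqrt{2/M}=2^{-2k-1}$, so $\tau(\mu)\ge\tau(p)$. Thus $\mu=p$, and equality holds in Harper's theorem. Automorphisms preserve $\Phi_1$, so $\Phi_1(A)=\Phi_1(L_p)=q(p)$. This contradicts the badness of $A$.

\emph{Second half of part (b).} Apply Lemma \ref{lem:cells} with $c=2+\eta$, and call its parameters $k_0$ and $r$. Given $k\ge k_0$, take a cell with the least $\Phi_0$ and append $k-k_0$ zeros to its words. The resulting set $A\subseteq\Omega_{k+r}$ has measure $p=2^{-k}$. By \eqref{eq:append},
\[
\Phi_0(A)-\Phi_0(L_p)\le p\,[rH(\alpha)-(1-o(1))\alpha k_0].
\]
For the complements we use the series $\phi(1-u)=(\log e)\sum_{j\ge2}(u-u^j)/(j(j-1))$. Put $z_j=\alpha^j+(1-\alpha)^j$. Then $\EE u_{L_p}^j=pz_j^k$, while superadditivity of $u\mapsto u^j$ gives $\EE u_A^j\ge pz_j^{k+r}$. Therefore
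\[
\Phi_0(A^c)-\Phi_0(L_p^c)\le p\,(\log e)\sum_{j\ge2}\frac{r(1-z_j)}{j(j-1)}=prH(\alpha).
\]
Since $2rH(\alpha)=(2+o(1))\alpha\lambda\log\lambda$, adding the two bounds gives $\Phi_1(A)<\Phi_1(L_p)$. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:conj3}}
Write $T(p)=\Phi_0(L_p)$. By \eqref{eq:append}, it suffices to treat $p\in[1/2,1]$, as observed in \cite{KC}. That paper bounds $T$ below by dyadic chords chosen separately for each $\alpha$. We apply chords instead to
\[
R(p)=T(p)-(1-\rho^2)\phi(p),
\]
for which two always suffice. With $\beta=H(\alpha)-(1-\rho^2)\ge0$, our goal is $R\ge\beta\phi$.

For $g\ge0$, let $\Ent(g)=\phi(\EE g)-\EE\phi(g)$, which is convex in $g$. The strong data processing inequality \cite{AG} states that $\Ent(\EE[g(X^m)|Y^m])\le\rho^2\Ent(g)$ in every dimension $m$.

Let $p=(1-t)p_-+tp_+$ with $t\in[0,1]$, where $p_\pm$ are consecutive multiples of $1/4$. Let $u_\pm$ be the posteriors of $L_{p_\pm}\subseteq\Omega_2$. Fixing $x_3,\dots,x_n$ in $L_p$ leaves $L_{p_+}$ with probability $t$, and $L_{p_-}$ otherwise. Apply strong data processing to these $n-2$ coordinates for each $(y_1,y_2)$, and average. With $\bar T=(1-t)T(p_-)+tT(p_+)$, this gives
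\[
T(p)\ge\rho^2\bar T+(1-\rho^2)\,\EE\phi\big((1-t)u_-+tu_+\big).
\]
By convexity of $\Ent$, the last expectation is at least $\phi(p)+\bar T-(1-t)\phi(p_-)-t\phi(p_+)$. Hence
\begin{equation}\label{eq:chord}
R(p)\ge(1-t)R(p_-)+tR(p_+).
\end{equation}

We have $R(1/2)=\beta/2$ and $R(1)=0$. To estimate $R(3/4)$, note that $\frac43u_{L_{3/4}}$ takes the values $(1\pm\rho)(1\mp\rho/3)$ once each and $1+\rho^2/3$ twice. Let
\[
\chi(s)=(1+s)\ln(1+s)=s+\sum_{j\ge2}\frac{(-s)^j}{j(j-1)} .
\]
Then $J(\rho)=\phi(3/4)-T(3/4)$ satisfies
\[
J(\rho)\ln2=\frac3{16}\Big[\sum_\pm(1\mp\rho/3)\chi(\pm\rho)+\sum_\pm(1\pm\rho)\chi(\mp\rho/3)+2\chi(\rho^2/3)\Big].
\]
For $j\ge2$, the three terms in the bracket contribute to the coefficient of $\rho^{2j}$ at least $4/3$, $0$ and $-5/27$ times $1/(j(2j-1))$, respectively. On the other hand,
\[
(1-H(\alpha))\ln2=\sum_{j\ge1}\frac{\rho^{2j}}{2j(2j-1)} .
\]
Since $\frac38(\frac43-\frac5{27})=\frac{31}{72}>\frac25$, the even power series $P(\rho)=J(\rho)-\frac25(1-H(\alpha))$ has nonnegative coefficients from $\rho^4$ on. It has no constant term, so $P(\rho)\le\rho^2P(1)=\rho^2(\phi(3/4)-\frac25)$. Equivalently, $R(3/4)\ge\frac25\beta$.

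By \eqref{eq:chord}, $R$ is at least $\beta$ times the broken line through $(\frac12,\frac12)$, $(\frac34,\frac25)$ and $(1,0)$. This line agrees with $\phi$ at both ends, and its slopes satisfy $-\frac25>1-\log e=\phi'(\frac12)$ and $-\frac85<-\log e=\phi'(1)$. It therefore lies above the concave function $\phi$, which proves \eqref{eq:set} for lex sets. The complement of a lex set becomes lex when all coordinates are flipped, so the bound on $H(b(X^n)|Y^n)$ follows by addition. \hfill$\square$

\section{Concluding Remarks}\label{sec:end}
At low noise, coordinates remain the most informative summary up to about $\log(1/\alpha)\log\log(1/\alpha)$ bits, and beyond that point radius-one covering codes overtake them. Theorems \ref{thm:main}, \ref{thm:set} and \ref{thm:lex} are uniform in the dimension, but they require $\alpha$ to be very small, and we have not optimized how small. They neither use nor replace the one-bit theorem, which holds for every $\alpha$.

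Question \ref{q:main} remains open at moderate and high noise, where the posterior is no longer nearly deterministic and the proof of Lemma \ref{lem:reduce} breaks down. By the one-bit theorem and Theorem \ref{thm:seven}, the minimum of $k^*(\alpha)$ over all $\alpha$ lies between 1 and 6. The first undecided case is whether two coordinates are the most informative two bits at every noise level.

\end{document}
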